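\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\renewcommand{\hat}{\widehat}
\allowdisplaybreaks

\title[Sharp smoothing for dispersion generalized Benjamin-Ono]{Sharp nonlinear smoothing and well-posedness for the periodic dispersion generalized Benjamin-Ono equations}
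\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the periodic dispersion generalized Benjamin-Ono equations with polynomial nonlinearity, we prove nonlinear smoothing with a larger gain, and for rougher data, than was known. The result covers every degree and every dispersion exponent $1<\alpha<2$. Up to the endpoint, the gain is optimal for quadratic and cubic nonlinearities, and for higher degrees it is optimal when $\alpha$ lies in a dense $G_\delta$ set. We obtain local well-posedness in the same range. In particular, for all $1<\alpha<2$ the quadratic equation is locally well-posed in $H^s(\T)$ for $s>\frac{1-\alpha}{2}$, and globally well-posed in $L^2(\T)$.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about the smoothing effect for the Cauchy problem
\begin{equation}\label{eq:main}
\begin{cases}
\partial_t u+\partial_xD_x^\alpha u+\partial_xP(u)=0,\\
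u(x,0)=g\in H^s(\T),
\end{cases}
\quad (x,t)\in\T\times[-T,T].
\end{equation}
Here $u$ is real-valued, $1<\alpha<2$, the operator $D_x^\alpha$ has symbol $|\xi|^\alpha$, and $P$ is a real polynomial of degree $d\ge2$. Smooth solutions conserve the mean, the mass and the energy,
\[
\int_\T u\,dx,\qquad \int_\T u^2\,dx,\qquad \int_\T \tfrac12\big|D_x^{\alpha/2}u\big|^2+F(u)\,dx,\qquad\text{where }F'=P.
\]
We place no restriction on the mean.

One speaks of nonlinear smoothing when the solution agrees with a free wave up to an error in $H^{s+a}$, for some $a>0$. On the torus this was proved for KdV by Erdo\u{g}an and Tzirakis \cite{ET}, and for generalized KdV by Oh and Stefanov \cite{OS}. For \eqref{eq:main} it is due to Shin \cite{Sh}, whose paper is our starting point. His exponents are recalled in Remark \ref{rem:compare}.

As in \cite{Sc,Sh}, local well-posedness in $H^s$ means that the solution map for smooth data extends continuously from balls of $H^s$ to $C([-T,T],H^s)$, with $T$ depending on the radius. The best earlier results that we know of are the following.

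\noindent\textbf{Case $d=2$:} A direct iteration of the Duhamel formula is ruled out by a result of Herr \cite{H}. Molinet and Vento \cite{MV} obtained unconditional well-posedness for $s\ge1-\frac\alpha2$. Schippa \cite{Sc} reached $s>\frac32-\alpha$ for $\alpha\le\frac32$, and $s\ge0$ for $\alpha>\frac32$. For $\alpha>\frac32$, Shin \cite{Sh} lowered this to $s>\frac{1-\alpha}2$. Thus well-posedness in $L^2(\T)$ was left open for $1<\alpha\le\frac32$, although it is known for $\alpha=1$ \cite{M}, and its analogue on the line is known for $1<\alpha<2$ \cite{HIKK}.

\noindent\textbf{Case $d\ge3$:} Molinet and Tanaka \cite{MT} obtained unconditional well-posedness for $s\ge1-\frac\alpha4$, which includes the energy space when $\alpha\ge\frac43$. For $\alpha>\frac32$, Shin \cite{Sh} reached $s>\frac12$ if $d=3$, and $s>\frac13+\frac1{3\alpha}$ if $d\ge4$.

\subsection{Main results}
Let $S(t)=e^{-t\partial_xD_x^\alpha}$ and $\Pi f=\frac1{2\pi}\int_\T f\,dx$. We use the gauge transform of \cite{CKSTT,Sh}, normalized as
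\[
\cG u(x,t):=u\Big(x+\int_0^t\Pi P'(u)(t')\,dt',\,t\Big).
\]
For mean-zero solutions with $P(x)=x^2$ it is the identity.

\begin{thm}\label{thm:main}
For $1<\alpha<2$ and $d\ge2$, put
\[
s_*:=\begin{cases}\frac12-\frac\alpha2,&d=2,\\ \frac12,&d=3,\\ \frac13+\frac1{3\alpha},&d\ge4,\end{cases}
\qquad
a_*:=\begin{cases}2s+\alpha-1,&d=2,\\ 2s-1,&d=3,\\ \frac{3\alpha}{\alpha+1}s-1,&d\ge4.\end{cases}
\]
If $s>s_*$, then \eqref{eq:main} is locally well-posed in $H^s(\T)$. Suppose also that $0\le a<a_*$ and $a\le\alpha-1$. Then for each $\rho>0$ there is $T>0$ such that
\begin{equation}\label{eq:smoothing}
\Psi(g):=\cG u-S(t)g\in C([-T,T],H^{s+a})\qquad\text{whenever }\|g\|_{H^s}<\rho.
\end{equation}
The map $\Psi$ extends to a bounded holomorphic map from the complex ball $\{\|g\|_{H^s}<\rho\}$ to $C([-T,T],H^{s+a})$.
\end{thm}

The condition $s>s_*$ is equivalent to $a_*>0$. By subdividing time, the inclusion in \eqref{eq:smoothing} extends to every compact interval of existence. The next theorem concerns optimality.

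\begin{thm}\label{thm:sharp}
There is a dense $G_\delta$ set $\mathcal E\subset(1,2)$ with the following property. Assume that $d\in\{2,3\}$ and $1<\alpha<2$, or that $d\ge4$ and $\alpha\in\mathcal E$.
\begin{enumerate}[label=(\alph*)]
\item Let $s>s_*$ and $a>\min(a_*,\alpha-1)$. The set of $g\in H^s$ such that $\Psi(g)\in L^\infty([-T,T],H^{s+a})$ for some $T>0$ is meagre in $H^s$.
\item Let $s<s_*$. There is a constant $m\in\R$ such that, for every $T>0$, the map $g\mapsto\cG u$ has no $C^4$ extension from an $H^s$-neighborhood of $m$ to $C([-T,T],H^s)$.
\end{enumerate}
If $d\ge4$ and $s\ge\frac{\alpha+1}3$, then (a) holds for all $1<\alpha<2$.
\end{thm}

\begin{remark}\label{rem:compare}
In \cite[Theorem 1.1]{Sh}, the smoothing \eqref{eq:smoothing} is proved for $a\le\alpha-1$ under the conditions in the middle columns below. The last two columns show the improvement in Theorem \ref{thm:main}.
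\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c||c|c}
 & s> & a< & \text{threshold lowered by} & \text{bound on $a$ raised by}\\ \hline
d=2 & 1-\frac\alpha2 & 2s+\alpha-2 & \frac12 & 1\\
d=3 & 1-\frac\alpha4 & 2s+\frac\alpha2-2 & \frac12-\frac\alpha4 & 1-\frac\alpha2\\
d\ge4 & \frac12+\frac1{3\alpha} & \frac{3\alpha}{\alpha+1}s-\frac{3\alpha+2}{2(\alpha+1)} & \frac16 & \frac{\alpha}{2(\alpha+1)}
\end{array}
\]
In the earlier range, solutions are unconditionally unique \cite{MV,MT}, so both theorems refer to the same solutions. The numbers $s_*$ already occur in \cite[Theorem 1.2]{Sh}, which assumes $\alpha>\frac32$ and does not quantify the gain. The well-posedness statement in Theorem \ref{thm:main} is therefore new for $1<\alpha\le\frac32$.
\end{remark}

\begin{remark}
We do not treat the endpoints $s=s_*$ and $a=a_*$, and Theorem \ref{thm:sharp} does not exclude a merely continuous flow below $s_*$. The set $\mathcal E$ is defined by the existence of infinitely many five-wave near-resonances; see \eqref{eq:E}. We do not know whether $\mathcal E=(1,2)$.
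\end{remark}

Together with the conservation laws, Theorem \ref{thm:main} has global consequences.

\begin{cor}\label{cor:global}
Let $1<\alpha<2$. In each of the following cases, \eqref{eq:main} is globally well-posed in $H^s(\T)$ and $\|u(t)\|_{H^s}$ is bounded by a polynomial in $|t|$:
\begin{enumerate}[label=(\alph*)]
\item $d=2$ and $s\ge0$;
\item $d=3$ and $s\ge\frac\alpha2$;
\item $d\ge5$ is odd, $P$ has positive leading coefficient, $\alpha>\frac{1+\sqrt7}3$, and $s\ge\frac\alpha2$.
\end{enumerate}
\end{cor}

\subsection{Basic notations}
\begin{itemize}
\item We write $\T=\R/2\pi\Z$, $\lb x\rb=\max(1,|x|)$, $\omega(\xi)=\xi|\xi|^\alpha$ and $L=\partial_t+\partial_xD_x^\alpha$.
\item The Fourier transform is normalized by $f=\sum_\xi\int\hat f(\xi,\tau)e^{i(x\xi+t\tau)}d\tau$, so that $\hat{fg}=\hat f*\hat g$. The \emph{modulation} of $(\xi,\tau)$ is $\sigma=\tau+\omega(\xi)$. Thus $L$ has symbol $i\sigma$.
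\item The letters $K,M,N$ denote dyadic integers, except where stated in the appendix. The sharp projection to $N\le\lb\xi\rb<2N$ is $P_N$, and $f_N=P_Nf$. The sharp projection to $|\sigma|\ge\lambda$ is $Q_\lambda$.
\item We set $\|f\|_{X^{\beta,b}}=\|\lb\xi\rb^\beta\lb\sigma\rb^b\hat f\|_{\ell^2_\xi L^2_\tau}$. For functions of $(x,t)$, $L^2$ means $L^2(\T\times\R)$.
\item The function $\chi:\R\to[0,1]$ is smooth and even. It equals $1$ on $[-1,1]$ and is supported in $[-2,2]$.
\item The numbers $\xi_1^*,\xi_2^*,\dots$ are $\xi_1,\dots,\xi_n$ listed by decreasing absolute value.
\item Implicit constants may depend on $\alpha,P,s,a$ and on the radius of the ball in which we work. They never depend on the parameters $N_0$ and $T$ introduced below, except in the appendix.
\end{itemize}

\subsection{Comments on the proof}
The derivative loss comes from the action of the low frequencies of $V=(1-\Pi)P'(\cG u)$ on the high frequencies of $\cG u$. One normal form step recovers only $\alpha-1$ derivatives. For this reason \cite{Sh} iterates the step, and exhibits cancellations among the resulting terms by hand.

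We use a single conjugation. Let $H$ be the non-resonant part of the low-high interaction, regarded as a linear operator with coefficient $V$. We solve $[L,A]=H$ exactly, with a symbol that depends on both the spatial and the temporal frequency of $V$. Then
\[
e^A(L+H)e^{-A}=L+\int_0^1z\,e^{zA}[A,H]e^{-zA}\,dz.
\]
No time derivative falls on $V$. Moreover $[A,H]$ has order $1-\alpha$ in the high frequency, whereas $AH$ and $HA$ have order $2-\alpha$. This accounts for the cancellations at all orders. What is left of the low-high interaction involves only the part of $V$ with very large modulation. Its size, found in Lemma \ref{lem:potential}, produces the three values of $a_*$.

Several ideas come from earlier work. Exponential gauges for the Benjamin-Ono equation originate with Tao \cite{T1}. Frequency-dependent versions for $1<\alpha<2$ on the line are due to Herr, Ionescu, Kenig and Koch \cite{HIKK}, and to Ai and Liu \cite{AL}, who build on \cite{IT}. The displayed identity is the usual Lie transform formula. Estimating the solution and its gauged version in different spaces, with a norm of type $X^{s-1,1}$ for the former, follows \cite{M,MP}; see also \cite{MV}. Modulation bounds for the potential were used for generalized KdV in \cite{CKSTT}. As in \cite{BIT,Sh}, smallness is obtained by transforming only the high frequencies.

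\subsection{Outline of the paper}
Section \ref{sec:res} contains the bounds on the resonance functions, and Section \ref{sec:nf} sets up the conjugation. Sections \ref{sec:prelim} and \ref{sec:pointwise} provide the function spaces and the symbol bounds. The nonlinear terms are estimated in Section \ref{sec:smoothing}. Theorem \ref{thm:main} and Corollary \ref{cor:global} are proved in Section \ref{sec:lwp}, and Theorem \ref{thm:sharp} in Appendix \ref{app}.

\section{Analysis of the resonance functions}\label{sec:res}

Let $\Omega_n(\xi_1,\dots,\xi_n)=\omega(\xi_1+\dots+\xi_n)-\sum_j\omega(\xi_j)$. In a product of $n$ functions, the modulations of the output and of the inputs satisfy
\begin{equation}\label{eq:mod}
\sigma=\sigma_1+\dots+\sigma_n+\Omega_n.
\end{equation}
We recall the elementary bound (see \cite[Lemma 2.1]{Sh})
\begin{equation}\label{eq:Omega2}
|\Omega_2(\xi_1,\xi_2)|\approx|\xi_1^*|^\alpha\min(|\xi_2^*|,|\xi_1+\xi_2|).
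\end{equation}

\begin{lem}\label{lem:res}
Let $2\le n\le d$, $|\xi_1|\ge\dots\ge|\xi_n|$ and $\xi=\sum_j\xi_j$. Put $\xi_3=0$ if $n=2$.
\begin{enumerate}[label=(\alph*)]
\item We have $|\Omega_n|\lesssim|\xi_1|^\alpha\min(|\xi_2|,|\xi|+|\xi_3|)$.
\item There is $\kappa=\kappa(\alpha,d)>0$ such that $|\Omega_n|\ge2\kappa|\xi_1|^\alpha|\xi|$ whenever $|\xi_2|\ge|\xi_1|/(100d)$ and $|\xi_3|\le\kappa|\xi|$.
\end{enumerate}
\end{lem}
\begin{proof}
The mean value theorem gives
\[
|\omega(\xi)-\omega(\xi_1)|\lesssim|\xi_1|^\alpha|\xi_2|,\qquad
|\omega(\xi_1)+\omega(\xi_2)|\lesssim|\xi_1|^\alpha(|\xi|+|\xi_3|).
\]
In either case the remaining terms of $\Omega_n$ obey the same bound, which proves (a). In (b), for small $\kappa$ we have $|\xi_1+\xi_2|\approx|\xi|$. Hence $|\Omega_2(\xi_1,\xi_2)|\gtrsim|\xi_1|^\alpha|\xi|$ by \eqref{eq:Omega2}, while $|\Omega_n-\Omega_2(\xi_1,\xi_2)|\lesssim\kappa|\xi|^{\alpha+1}$. Both constants are independent of $\kappa$, so (b) holds for small $\kappa$.
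\end{proof}

\section{Normal form reduction}\label{sec:nf}

The identities in this section will be used only for functions that are smooth in $x$. The operators themselves make sense for rough functions, by the estimates of Section \ref{sec:smoothing}.

\subsection{The gauged equation}
A smooth function $u$ solves \eqref{eq:main} if and only if $v=\cG u$ solves
\begin{equation}\label{eq:gauged}
Lv+V\partial_xv=0,\qquad v(0)=g,\qquad V:=(1-\Pi)P'(v).
\end{equation}
Let $v$ be defined on $\T\times\R$. Denote the Fourier variables of $V$ by $\zeta=(k,\nu)$, and note that $k\ne0$. To a symbol $\mathfrak m(\xi,\zeta)$ we associate the operator
\[
\hat{\Op(\mathfrak m)f}(\xi',\tau')=\sum_{k\ne0}\int\mathfrak m(\xi'-k,k,\nu)\,\hat V(k,\nu)\,\hat f(\xi'-k,\tau'-\nu)\,d\nu.
\]
Thus the first argument $\xi$ of a symbol is the frequency of the input $f$.

\subsection{Decomposition of the frequency domain}
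Fix a large dyadic number $N_0$. For $\xi\neq0$ let
\[
\phi(\xi,k)=\chi\Big(\frac{100k}{\xi}\Big),\qquad
\psi(\xi,\zeta)=\chi\Big(\frac{10\nu}{|\xi|^\alpha k}\Big),\qquad
\chi_0(\xi)=\chi\Big(\frac{\xi}{N_0}\Big),
\]
and let $\phi(0,k)=0$. Write $P(x)=\sum c_nx^n$. We have $V\partial_xv=\partial_xP(v)-\Pi P'(v)\partial_xv$, and $\phi(\xi,0)=1$ for $\xi\ne0$. Symmetrization therefore gives
\[
V\partial_xv=\partial_x\Op(\phi)v+\Lambda,\qquad \Lambda=\sum_{n=2}^dc_n\Lambda_n(v,\dots,v),
\]
where the $n$-linear multiplier $\Lambda_n$ has symbol
\[
i\xi\Big(1-\sum_{j=1}^n\phi(\xi_j,\xi-\xi_j)\Big),\qquad\xi=\xi_1+\dots+\xi_n.
\]
This symbol is $O(|\xi|)$. It vanishes if $|\xi_2^*|<|\xi_1^*|/(100d)$, because then the term of the sum with $\xi_j=\xi_1^*$ equals $1$ and the others equal $0$.

Set $\theta=(1-\chi_0)\phi\psi$, and define the following terms, with $\kappa$ as in Lemma \ref{lem:res}.
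\begin{itemize}
\item $H=\Op(\fh)$, where $\fh=i(\xi+k)\theta$.
\item $R_0$ is the sum of $\partial_x\Op(\chi_0\phi)v$ and the part of $\Lambda$ with $|\xi_1^*|\le N_0$.
\item $R_1=\partial_x\Op\big((1-\chi_0)\phi(1-\psi)\big)v$.
\item $R_2$ is the part of $\Lambda$ with $|\xi_1^*|>N_0$ and output modulation $|\sigma|\le\kappa|\xi_1^*|^\alpha|\xi|$.
\item $R_3$ is the part of $\Lambda$ with $|\xi_1^*|>N_0$ and $|\sigma|>\kappa|\xi_1^*|^\alpha|\xi|$.
\end{itemize}
Then
\begin{equation}\label{eq:decomp}
V\partial_xv=Hv+R_0+R_1+R_2+R_3.
\end{equation}

\subsection{The conjugation}
We remove $R_3$ by means of the boundary term $B$ defined by $\hat B=i\hat{R_3}/\sigma$, so that $LB=-R_3$. To remove $H$, let
\[
\Delta(\xi,\zeta)=\nu+\omega(\xi+k)-\omega(\xi),\qquad \fa=\frac{(\xi+k)\theta}{\Delta},\qquad A=\Op(\fa).
\]
By \eqref{eq:Delta} below, $\Delta\neq0$ on the support of $\theta$. Since $\Delta$ is the output modulation minus the input modulation, $[L,A]=H$. Hence
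\[
\frac{d}{dz}\,e^{zA}(L+zH)e^{-zA}=z\,e^{zA}[A,H]e^{-zA}.
\]
Integrating over $0\le z\le1$, we get
\begin{equation}\label{eq:conj}
(L+H)e^{-A}=e^{-A}(L+\cC),\qquad
\cC:=\sum_{j,l\ge0}\frac{(-1)^l}{(j+l+2)\,j!\,l!}A^j[A,H]A^l.
\end{equation}
By \eqref{eq:decomp} and \eqref{eq:conj}, the function $v$ solves the equation in \eqref{eq:gauged} provided that
\begin{equation}\label{eq:system}
v=B+e^{-A}w,\qquad Lw+\cC w+e^A(R_0+R_1+R_2+HB)=0.
\end{equation}

\section{Preliminary lemmas}\label{sec:prelim}

\subsection{Parameters}
Fix $s>s_*$ and $a$ as in Theorem \ref{thm:main}. We may assume that $a>0$. Put
\[
b=\tfrac12+\epsilon,\qquad p=s-\epsilon,\qquad r=\max(-p,0).
\]
Here $0<\epsilon<\min(a,\frac18)$ is so small that $b\le\alpha(1-b)$ and
\begin{equation}\label{eq:par}
\begin{aligned}
&p\ge\epsilon&&\text{if }s>0,&\qquad&a+2r+\epsilon\le\alpha-1&&\text{if }s\le0,\\
&1+a+\epsilon\le2p&&\text{if }d\ge3,&&1+a+\epsilon\le\tfrac{3\alpha}{\alpha+1}(p-\epsilon)&&\text{if }d\ge4.
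\end{aligned}
\end{equation}
This is possible because $a<a_*$ and $\frac{3\alpha}{\alpha+1}<2$. If $s>0$, then $r=0$. If $s\le0$, then $d=2$ and $r=-p>0$. In both cases
\begin{equation}\label{eq:par2}
a+2r\le\alpha-1,\qquad a+r-p\le\alpha-1-\epsilon,\qquad s+r>0.
\end{equation}

\subsection{Function spaces}
For complex-valued functions on $\T\times\R$ define
\begin{gather*}
\|f\|_{\cA}=\|\hat f\|_{\ell^1_\xi L^1_\tau},\qquad
\|f\|_{\cL^4}=\big\||\hat f|*|\hat f|\big\|_{\ell^2L^2}^{1/2},\qquad
\|f\|_{\cL^6}=\big\||\hat f|*|\hat f|*|\hat f|\big\|_{\ell^2L^2}^{1/3},\\
\|f\|_{\cS}=\|\hat f\|_{\ell^2_\xi L^1_\tau}+\|f\|_{\cL^4},\qquad
\|f\|_{\cN}=\|\hat f\|_{\ell^\infty_\xi L^2_\tau}+\sup_{\|h\|_{\cL^4}\le1}\sum_\xi\int|\hat f||\hat h|\,d\tau.
\end{gather*}
Up to a constant factor, $\|f\|_{\cL^q}$ is the $L^q$ norm of $\mathcal F^{-1}|\hat f|$. Introduce the weight
\[
\mu(N,\lambda)=\frac{N^{1-p}}{\lambda}\Big\lb\frac{\lambda}{N^\alpha}\Big\rb^{r}\Big\lb\frac{\lambda}{N^{\alpha+1}}\Big\rb^{r(2-\alpha)/\alpha},
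\]
which is simply $N^{1-p}/\lambda$ when $s>0$. Changing $N$ or $\lambda$ by a bounded factor changes $\mu$ by a bounded factor. For $K\le N$ one computes
\begin{equation}\label{eq:mu}
\mu(K,N^\alpha K)=N^{2r-\alpha}K^{-p-r},\qquad\mu(N,N^\alpha K)=N^{1-\alpha-p}K^{r-1}.
\end{equation}
Using $\lb x\rb\ge x$ in both brackets, we also get
\begin{equation}\label{eq:mu2}
\mu(N,\lambda)\ge(N/\lambda)^{1-2r/\alpha}\qquad\text{if }s\le0.
\end{equation}
The function $v$ will lie in the Banach space $Y$ with norm
\[
\|v\|_Y=\Big(\sum_NN^{2s}\|v_N\|_\cS^2\Big)^{1/2}+\sup_NN^p\|v_N\|_{\cL^6}+\sup_{N,\ \lambda>0}\frac{\|Q_\lambda v_N\|_{L^2}}{\mu(N,\lambda)}.
\]
For $w$ and for the forcing terms we use
\[
E^\beta=X^{\beta,b}\cap X^{\beta-1,1},\qquad Z^\beta=X^{\beta,b-1}\cap X^{\beta-1,0},\qquad
\|f\|_{\cN^\beta}^2=\sum_NN^{2\beta}\|f_N\|_\cN^2.
\]

All these norms are monotone functions of $|\hat f|$. In a multilinear estimate we may therefore replace each Fourier transform by its absolute value, cover the frequency domain by several regions, and majorize the symbol on each region. We do so without further comment.

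The Strichartz estimates we need are
\begin{equation}\label{eq:Str}
\|f\|_{L^4(\T\times\R)}\lesssim\|f\|_{X^{0,3/8}},\qquad\|f\|_{L^6(\T\times\R)}\lesssim\|f\|_{X^{\epsilon,b}}.
\end{equation}
They follow from \cite[Lemmas 3.1 and 3.2]{Sc} by summing over dyadic modulations. Applied to $\mathcal F^{-1}|\hat f|$, they give the same bounds for $\cL^4$ and $\cL^6$.

\begin{lem}\label{lem:spaces}
\begin{enumerate}[label=(\alph*)]
\item We have $\|fh\|_{L^2}\lesssim\|f\|_\cS\|h\|_\cS$ and $\|fh\|_\cN\lesssim\|f\|_{L^2}\|h\|_\cS$.
\item If $X$ is one of $L^2,\cA,\cS,\cL^6,\cN$, then $\|fh\|_X\le\|f\|_X\|h\|_\cA$.
\item We have $\|f_N\|_\cA\lesssim N^{1/2}\|f_N\|_\cS$ and $\|f_N\|_{L^2}\lesssim N^{1/2}\|f_N\|_\cN$.
\item There are continuous embeddings $E^s\subset Y\subset C_b(\R,H^s)$, $E^\beta\subset C_b(\R,H^\beta)$ and $\cN^\beta\subset Z^\beta$.
\item Let $\mathcal Df=\chi(t)\int_0^tS(t-t')f(t')dt'$. Then $\|\mathcal Df\|_{E^\beta}\lesssim\|f\|_{Z^\beta}$ and $\|\chi(t)S(t)g\|_{E^\beta}\lesssim\|g\|_{H^\beta}$.
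\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from H\"older's inequality and from Young's inequality $\ell^2L^2*\ell^2L^1\subset\ell^\infty L^2$. Part (b) follows from Minkowski's inequality, since these norms are invariant under translations of $\hat f$. Part (c) is H\"older's inequality in $\xi$. For (d), use \eqref{eq:Str}, Cauchy--Schwarz in $\tau$, and $\mu(N,\lambda)\ge N^{1-s}/\lambda$. The last embedding follows from (c) and the dual of the $\cL^4$ estimate, as $1-b\ge\frac38$. Part (e) is the standard linear estimate for modulation exponents in $(\frac12,1]$; see \cite[Section 2.6]{T2}.
\end{proof}

\section{Pointwise estimates}\label{sec:pointwise}

On the support of $\theta$ we have $|\xi|\ge N_0$, $|k|\le|\xi|/50$ and $|\nu|\le|\xi|^\alpha|k|/5$. The mean value theorem gives $|\xi|^\alpha|k|\le|\omega(\xi+k)-\omega(\xi)|\le4|\xi|^\alpha|k|$ there. Hence
\begin{equation}\label{eq:Delta}
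|\Delta(\xi,\zeta)|\approx|\xi|^\alpha|k|\qquad\text{on }\operatorname{supp}\theta.
\end{equation}
The commutator $[A,H]$ is bilinear in $V$, with symbol
\[
\mathfrak c(\xi,\zeta_1,\zeta_2)=\fa(\xi+k_1,\zeta_2)\fh(\xi,\zeta_1)-\fh(\xi+k_2,\zeta_1)\fa(\xi,\zeta_2).
\]

\begin{lem}\label{lem:symbols}
We have
\[
|\fh|\lesssim|\xi|,\qquad|\fa|\lesssim\frac{|\xi|^{1-\alpha}}{|k|},\qquad|\mathfrak c|\lesssim|\xi|^{1-\alpha}\frac{|k_1|+|k_2|}{|k_2|}.
\]
\end{lem}
\begin{proof}
The first two bounds follow from the definitions and \eqref{eq:Delta}. Now treat $\xi$ as a real variable. We have $|\partial_\xi\theta|\lesssim|\xi|^{-1}$, and $|\partial_\xi\Delta|\lesssim|\xi|^{\alpha-1}|k|$ on the support of $\theta$. Thus $|\partial_\xi\fh|\lesssim1$ and $|\partial_\xi\fa|\lesssim|\xi|^{-\alpha}|k|^{-1}$. Write
\[
\mathfrak c=\big(\fa(\xi+k_1,\zeta_2)-\fa(\xi,\zeta_2)\big)\fh(\xi,\zeta_1)-\big(\fh(\xi+k_2,\zeta_1)-\fh(\xi,\zeta_1)\big)\fa(\xi,\zeta_2).
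\]
The first term vanishes unless $|k_1|\le|\xi|/50$, and the second unless $|k_2|\le|\xi|/50$. The mean value theorem bounds them by $|\xi|^{1-\alpha}|k_1|/|k_2|$ and $|\xi|^{1-\alpha}$, up to constants.
\end{proof}

\section{Smoothing estimates}\label{sec:smoothing}

Throughout this section $v$ ranges over a fixed ball of $Y$. It need not be real or solve any equation.

\subsection{The potential}
If $d\ge3$, then $s>p>\frac12$, and $\|v\|_\cA\lesssim1$ by Lemma \ref{lem:spaces}(c). By Lemma \ref{lem:spaces}(b), surplus factors of $v$ can then be discarded from a product. Any factor that we do not mention in an estimate is treated in this way.

For all $d\ge2$ we have
\begin{equation}\label{eq:V}
\|V_K\|_\cS\lesssim K^{-s},\qquad\sum_{K\le N}\|V_K\|_\cS\lesssim\sum_{K\le N}K^{-s}\lesssim N^r,\qquad\|D_x^{-1}V\|_\cA\lesssim1.
\end{equation}
The first bound is immediate for $d=2$. For $d\geq3$ it holds because some factor in $P_K(v^n)$ has frequency $\gtrsim K$. The other two follow from it, since $s>-\frac12$.

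\begin{lem}\label{lem:potential}
Fix $c>0$. For $K\le N$ and $\lambda=cN^\alpha K$, we have
\[
\|Q_\lambda V_K\|_{L^2}\lesssim N^{-1-a}K^{-\epsilon}.
\]
\end{lem}
\begin{proof}
It suffices to estimate $Q_\lambda P_K(v^n)$ for $1\le n\le d-1$. For $n=1$, \eqref{eq:mu} gives the bound $N^{2r-\alpha}K^{-p-r}$. This equals $N^{-\alpha}K^{-p}$ if $s>0$, and $N^{2r-\alpha}$ if $s\le0$. Both are acceptable by \eqref{eq:par}.

Let $n\ge2$, so that $d\ge3$ and $r=0$. Order the input frequencies as $|\xi_1|\ge\dots\ge|\xi_n|$, with $\xi_3=0$ if $n=2$. Their sum is less than $2K$ in absolute value. By \eqref{eq:mod}, one of the following cases occurs.

\noindent\textbf{Case 1: $|\sigma_j|\gtrsim\lambda$ for some $j$.}
If this factor has frequency $M$, its $L^2$ norm is $\lesssim M^{1-p}/\lambda$. The sum over $M\le4K$ is $\lesssim K^{1/2}/\lambda$. If $M>4K$, another factor has frequency $\gtrsim M$, and we place it in $\cS$. By Lemma \ref{lem:spaces}(a) and (c), these terms contribute at most a constant times
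\[
K^{1/2}\sum_M\frac{M^{1-p}}{\lambda}M^{-s}\lesssim\frac{K^{1/2}}{\lambda}.
\]
Finally, $K^{1/2}/\lambda\approx N^{-\alpha}K^{-1/2}$ and $\alpha\ge1+a$.

\noindent\textbf{Case 2: $|\Omega_n|\gtrsim\lambda$ and $|\xi_3|\le4K$.}
Lemma \ref{lem:res}(a) gives $|\xi_1|\gtrsim N$. We claim that also $|\xi_2|\gtrsim N$. This is clear if $|\xi_2|\ge|\xi_1|/(2d)$. Otherwise $|\xi_1|\le4K$, so $|\xi_1|\approx K\approx N$, and the claim follows from $|\xi_1|^\alpha|\xi_2|\gtrsim\lambda$. Placing the first two factors in $\cS$ gives the bound $N^{-2s}\le N^{-1-a-\epsilon}$.

\noindent\textbf{Case 3: $|\Omega_n|\gtrsim\lambda$ and $|\xi_3|>4K$.}
Now $d\ge4$ and $|\xi_1|\approx|\xi_2|$. Lemma \ref{lem:res}(a) gives $|\xi_1|^\alpha|\xi_3|\gtrsim N^\alpha$, and so
\[
|\xi_1\xi_2\xi_3|\approx\big(|\xi_1|^\alpha|\xi_3|\big)^{\frac3{\alpha+1}}\Big|\frac{\xi_1}{\xi_3}\Big|^{\frac{2-\alpha}{\alpha+1}}\gtrsim N^{\frac{3\alpha}{\alpha+1}}.
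\]
Placing these three factors in $\cL^6$ gives the bound
\[
\sum_{M_1M_2M_3\gtrsim N^{3\alpha/(\alpha+1)}}(M_1M_2M_3)^{-p}\lesssim N^{-\frac{3\alpha}{\alpha+1}(p-\epsilon)}\le N^{-1-a-\epsilon}.\qedhere
\]
\end{proof}

\subsection{The operators $A$ and $\cC$}

\begin{lem}\label{lem:A}
Let $\beta\in\R$. The range of $A$ is supported in $|\xi|\ge N_0/2$, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item We have $(Af)(t)=A(t)f(t)$, where $A(t):H^\beta\to H^{\beta+\alpha-1}$ is norm-continuous in $t$ and has norm $O(1)$.
\item We have $\|A\|_{\cN^\beta\to\cN^\beta}\lesssim1$ and $\|A\|_{Y\to Y}\lesssim N_0^{-\epsilon}$.
\end{enumerate}
The same statements hold for $e^{\pm A}-1$.
\end{lem}
\begin{proof}
The support property is clear. Since $\fa$ does not depend on $\tau$, the operator $A$ acts at each fixed time, by
\[
A(t)e^{i\xi x}=\sum_ke^{i(\xi+k)x}\int\fa(\xi,k,\nu)\hat V(k,\nu)e^{it\nu}d\nu.
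\]
Part (a) follows from Lemma \ref{lem:symbols}, the last bound in \eqref{eq:V}, and dominated convergence. The same two bounds and Lemma \ref{lem:spaces}(b) give
\begin{equation}\label{eq:A}
\|P_NAf\|_X\lesssim N^{1-\alpha}\sum_{M\approx N}\|f_M\|_X,\qquad X\in\{L^2,\cS,\cL^6,\cN\}.
\end{equation}
This proves (b), apart from the last term in the $Y$ norm.

Let $\|f\|_Y\le1$ and consider $Q_\lambda P_NAf$. By \eqref{eq:A}, the input $Q_{\lambda/2}f$ contributes $O(N^{1-\alpha}\mu(N,\lambda))$ in $L^2$. For the rest of the input we have $|\Delta|\ge\lambda/2$, so $|k|\gtrsim\lb\lambda N^{-\alpha}\rb$ by \eqref{eq:Delta}. By Lemma \ref{lem:spaces}(a), it contributes at most a constant times
\[
\sum_{K\gtrsim\lb\lambda N^{-\alpha}\rb}N^{1-\alpha}K^{-1-s}N^{-s}\lesssim\frac{N^{1-s}}{\lambda}\lb\lambda N^{-\alpha}\rb^{-s}\le N^{-\epsilon}\mu(N,\lambda).
\]
Since $N\gtrsim N_0$, this proves (b). For $e^{\pm A}-1$, sum the exponential series.
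\end{proof}

\begin{lem}\label{lem:C}
We have $\|\cC w\|_{Z^{s+a}}\lesssim\|w\|_{X^{s,b}}$.
\end{lem}
\begin{proof}
Let $n=j+l+2$. Write $\lesssim_n$ for an inequality with a constant $C^n$, where $C$ does not depend on $j$ or $l$. In view of the factorials in \eqref{eq:conj}, it suffices to show that
\begin{equation}\label{eq:Cgoal}
\|A^j[A,H]A^lw_N\|_{Z^0}\lesssim_nN^{-a}\|w_N\|_{X^{0,b}}.
\end{equation}
Indeed, each application of $A$ or $H$ changes the frequency by a factor between $\frac{49}{50}$ and $\frac{51}{50}$. Inserting the weights and square summing in $N$ therefore costs only another factor $C^n$.

The expression in \eqref{eq:Cgoal} contains $n$ copies of $V$. Let $k_1$ be the frequency of the copy in $H$, let $k_2$ be that of the other copy in the commutator, and let $k_3,\dots,k_n$ be the rest. Then $|k_i|\lesssim_nN$. By Lemma \ref{lem:symbols}, the symbol is
\[
\lesssim_nN^{1-\alpha}\frac{|k_1|+|k_2|}{|k_2||k_3|\cdots|k_n|}.
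\]
Let $\sigma$ and $\sigma'$ be the modulations of $w_N$ and of the output. Wherever the symbol is nonzero, so is that of $A^{j+1}HA^l$ or that of $A^jHA^{l+1}$. By \eqref{eq:Delta}, we then have $\sigma'-\sigma=\sum_i\Delta_i$ with $N^\alpha|k_i|\lesssim_n|\Delta_i|\lesssim_nN^\alpha|k_i|$. Hence one of the following cases occurs. In each of them, the copies of $V$ that keep their factor $|k_i|^{-1}$ are placed in $\cA$, using \eqref{eq:V}.

\noindent\textbf{Case 1: $|k_1|\lesssim_n\max_{i\ge2}|k_i|$.}
Let the maximum be attained at $i_0$. The symbol is $\lesssim_nN^{1-\alpha}\prod_{i\ne1,i_0}|k_i|^{-1}$. By \eqref{eq:V}, the product of the copies $1$ and $i_0$ has $L^2$ norm $\lesssim_nN^{2r}$. The output thus has $\cN$ norm $\lesssim_nN^{1-\alpha+2r}\|w_N\|_\cS$.

\noindent\textbf{Case 2: $|k_1|\ge|k_2|$ and $N^\alpha|k_1|\lesssim_n|\sigma|$.}
Let $|k_1|\approx K$. Place $w_N$ in $L^2$ and the first copy of $V$ in $\cS$. Since $1-b\le\alpha b$, the output has $\cN$ norm
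\[
\lesssim_nN^{1-\alpha}\sum_{K\lesssim_nN}K^{1-s}(N^\alpha K)^{-b}\|w_N\|_{X^{0,b}}\lesssim_nN^{1-\alpha+r}\|w_N\|_{X^{0,b}}.
\]

\noindent\textbf{Case 3: $|k_1|\ge|k_2|$ and $N^\alpha|k_1|\lesssim_n|\sigma'|$.}
The part with $|k_1|\approx K$ has $L^2$ norm $\lesssim_nN^{1-\alpha}K^{1-s}\|w_N\|_\cS$. Since $b\le\alpha(1-b)$, the output has $Z^0$ norm
\[
\lesssim_nN^{1-\alpha}\sum_{K\lesssim_nN}K^{1-s}\big((N^\alpha K)^{b-1}+N^{-1}\big)\|w_N\|_\cS\lesssim_nN^{1-\alpha+r}\|w_N\|_\cS.
\]

Now \eqref{eq:Cgoal} follows from $a+2r\le\alpha-1$, the embedding $\cN^0\subset Z^0$, and $\|w_N\|_\cS\lesssim\|w_N\|_{X^{0,b}}$.
\end{proof}

\subsection{Boundary terms}
For $B$ and $R_2$, a subscript $N,M$ denotes the part with output frequency $|\xi|\approx N$ and with $|\xi_1^*|\approx M$. Recall that then $|\xi_2^*|\approx M\gtrsim\max(N,N_0)$.

\begin{lem}\label{lem:B}
We have $\|B\|_Y+\|B\|_{C_b(\R,H^{s+a})}+\|HB\|_{\cN^{s+a}}\lesssim N_0^{-\epsilon}$.
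\end{lem}
\begin{proof}
The symbol of $B_{N,M}$ is $O(N/|\sigma|)$, and $N/|\sigma|\lesssim M^{-\alpha}$ on its support. Place one high frequency factor in $\cA$, where its norm is $\lesssim M^{1/2-s}$, and the other in $\cS$ or $\cL^6$. By \eqref{eq:par2} we have $N^{s+a}\lesssim M^{s+a+r}$, and therefore
\[
N^{s+a}\big(\|B_{N,M}\|_\cS+\|B_{N,M}\|_{\cL^6}\big)\lesssim M^{s+a+r}M^{-\alpha}M^{\frac12-s}M^{-p}\le M^{-1/2}.
\]
Summing over $N$ and $M$ controls the $C_b(\R,H^{s+a})$ norm and the first two terms of the $Y$ norm.

Placing both high frequency factors in $\cS$ gives
\begin{equation}\label{eq:BL2}
\|Q_\lambda B_{N,M}\|_{L^2}\lesssim\min(N/\lambda,M^{-\alpha})M^{-2s}.
\end{equation}
If $s>0$, the sum over $M$ is $\lesssim N_0^{-\epsilon}N^{1-p}/\lambda$. If $s\le0$, then $M^{-2s}\lesssim N_0^{-\epsilon}M^{2r}$ and $0<2r<\alpha$, so the sum is $\lesssim N_0^{-\epsilon}(N/\lambda)^{1-2r/\alpha}$. By \eqref{eq:mu2}, in both cases it is $\lesssim N_0^{-\epsilon}\mu(N,\lambda)$.

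Letting $\lambda\to0$ in \eqref{eq:BL2} gives $\|B_N\|_{L^2}\lesssim N^{-\alpha-2s}$. By Lemma \ref{lem:spaces}(a), \eqref{eq:V} and \eqref{eq:par2},
\[
N^{s+a}\|P_NHB\|_\cN\lesssim N^{s+a}N^{1+r}N^{-\alpha-2s}\le N^{-\epsilon}.
\]
Only $N\gtrsim N_0$ contribute, which finishes the proof.
\end{proof}

\subsection{Near-resonant terms}

\begin{lem}\label{lem:R}
We have $\|R_1\|_{\cN^{s+a}}\lesssim1$ and $\|R_2\|_{\cN^{s+a}}\lesssim N_0^{-\epsilon/2}$.
\end{lem}
\begin{proof}
On the support of the symbol of $R_1$ we have $|\nu|\ge|\xi|^\alpha|k|/10$ and $|\omega(k)|\le|\xi|^\alpha|k|/50$. Thus $V$ has modulation $\gtrsim|\xi|^\alpha|k|$. Lemmas \ref{lem:spaces}(a) and \ref{lem:potential} give
\[
\|P_NR_1\|_\cN\lesssim N\sum_{K\le N}N^{-1-a}K^{-\epsilon}\sum_{M\approx N}\|v_M\|_\cS\lesssim N^{-a}\sum_{M\approx N}\|v_M\|_\cS.
\]
Square summation proves the first estimate.

For the second, it suffices to show that $I:=N^{s+a}\|(R_2)_{N,M}\|_\cN\lesssim M^{-\epsilon}$. Order the input frequencies as in Lemma \ref{lem:res}. If $|\xi_3|\le\kappa|\xi|$, then Lemma \ref{lem:res}(b), \eqref{eq:mod} and the definition of $R_2$ show that $|\sigma_j|\gtrsim M^\alpha N$ for some $j$. So there are three cases.

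\noindent\textbf{Case 1: $|\xi_3|>\kappa|\xi|$.}
Here $d\ge3$. Placing the first three factors in $\cS$ and using \eqref{eq:par}, we get
\[
I\lesssim N^{1+s+a}M^{-2s}N^{-s}\lesssim M^{1+a-2s}\le M^{-\epsilon}.
\]

\noindent\textbf{Case 2: $|\sigma_j|\gtrsim M^\alpha N$ for $j=1$ or $j=2$.}
Place this factor in $L^2$ and the other high frequency factor in $\cS$. By \eqref{eq:mu} and \eqref{eq:par2},
\[
I\lesssim N^{1+s+a}\cdot M^{1-\alpha-p}N^{r-1}\cdot M^{-s}\lesssim M^{a+r-p+1-\alpha}\le M^{-\epsilon}.
\]

\noindent\textbf{Case 3: $|\xi_3|\le\kappa|\xi|$ and $|\sigma_j|\gtrsim M^\alpha N$ for some $j\ge3$.}
Again $d\ge3$. The $j$th factor has $L^2$ norm $\lesssim\sum_{K\lesssim N}K^{1-p}/(M^\alpha N)\lesssim M^{-\alpha}N^{-1/2}$. Placing the first factor in $\cS$ and the second in $\cA$, we get
\[
I\lesssim N^{1+s+a}\cdot M^{-\alpha}N^{-\frac12}\cdot M^{-s}\cdot M^{\frac12-s}\lesssim M^{a+1-\alpha-s}\le M^{-\epsilon}.\qedhere
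\]
\end{proof}

\section{Low regularity well-posedness and smoothing}\label{sec:lwp}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1: the fixed point.}
For $0<T\le1$ and $(v,w)$ in a ball of $Y\times E^s$, let
\[
G(v,w)=\cC w+e^A\big(\mathbf 1_{[-T,T]}R_0+R_1+R_2+HB\big),
\]
where $A,B,\cC,H$ and the $R_j$ are formed from $v$. The term $R_0$ involves only frequencies $\lesssim N_0$ of $v$ and $V$. Hence $\|\mathbf 1_{[-T,T]}R_0\|_{L^2_tH^{s+a}}\le C(N_0)T^{1/2}$. Note that $L^2_tH^{s+a}\subset Z^{s+a}$. The terms $\cC w$ and $R_1$ are supported in $|\xi|\ge N_0/2$, so lowering the index from $s+a$ to $s$ gains a factor $N_0^{-a}$ for them. Lemmas \ref{lem:A}--\ref{lem:R} now give
\begin{equation}\label{eq:G}
\|G\|_{Z^{s+a}}\lesssim1+\delta,\qquad\|G\|_{Z^s}\lesssim\delta,\qquad\delta:=N_0^{-\epsilon/2}+C(N_0)T^{1/2}.
\end{equation}
For complex $g$ with $\|g\|_{H^s}<\rho$, define $\Gamma_g(v,w)=(v',w')$ by
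\[
w'=\chi(t)S(t)e^{A(0)}\big(g-B(0)\big)-\mathcal DG(v,w),\qquad v'=B+e^{-A}w'.
\]
Let $e_g=(\chi(t) S(t)g,\chi(t) S(t)g)$, so that $\|e_g\|_{Y\times E^s}\le C_0\rho$. We work on the ball of radius $C_0\rho+2$ in $Y\times E^s$. By \eqref{eq:G} and Lemmas \ref{lem:spaces}, \ref{lem:A} and \ref{lem:B}, for $\delta\le1$ we have on this ball
\[
\|\Gamma_g(v,w)-e_g\|_{Y\times E^s}\lesssim\delta.
\]
Choose first $N_0$ and then $T$ so that the left-hand side is at most $\frac12$.

The map $(g,v,w)\mapsto\Gamma_g(v,w)$ is holomorphic, being built from uniformly convergent series of bounded polynomial maps. By Cauchy's estimate, its derivative in $(v,w)$ has norm at most $\frac12$ on the closed unit ball centered at $e_g$. Thus $\Gamma_g$ is a contraction of that ball. Its fixed point $(v,w)$ is the uniform limit of the iterates $\Gamma_g^n(e_g)$, so it is holomorphic in $g$.

The construction commutes with translations in $x$. It also commutes with complex conjugation, since all cutoffs are even and $\omega$ is odd. Hence $v$ is real when $g$ is real.

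\noindent\textbf{Step 2: smooth data.}
Let $g\in C^\infty(\T)$. Then $y\mapsto g(\cdot+y)$ is a smooth curve in $H^s$. By Step 1, the translates of $(v,w)$ form a smooth curve in $Y\times E^s$. So all $x$-derivatives of $(v,w)$ belong to $Y\times E^s$.

In particular $V\in\cA$, and $H$ maps $L^2_tH^\beta$ to $L^2_tH^{\beta-1}$ for every $\beta$. Since $LA=AL+H$, the operator $A$ is bounded on the space $\{f\in L^2_tH^\beta:Lf\in L^2_tH^{\beta-1}\}$, which contains $w$. This justifies applying \eqref{eq:conj} to $w$.

The pair $(v,w)$ satisfies \eqref{eq:system} for $|t|<T$. As $e^{\pm A}$ act at each fixed time, $v$ solves the equation in \eqref{eq:gauged} on that interval. Also $v(0)=B(0)+e^{-A(0)}w(0)=g$. For real $g$, it follows that
\begin{equation}\label{eq:ungauge}
u(x,t)=v\Big(x-\int_0^t\Pi P'(v)(t')\,dt',\,t\Big)
\end{equation}
is a smooth solution of \eqref{eq:main}. Smooth solutions are unique, by the $L^2$ energy estimate for differences.

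The map $v\mapsto u$ in \eqref{eq:ungauge} is continuous on real-valued functions in $C([-T,T],H^s)$. Indeed, $\Pi P'(v)$ is an affine function of $\Pi v$ when $d=2$, and $H^s$ is an algebra when $d\ge3$. This proves local well-posedness.

\noindent\textbf{Step 3: smoothing.}
For any $g$ in the ball and $|t|\le T$, the fixed point equations give
\[
v-S(t)g=B+(e^{-A}-1)w+S(t)\big[(e^{A(0)}-1)g-e^{A(0)}B(0)\big]-\mathcal DG(v,w).
\]
Recall that $a\le\alpha-1$. By Lemma \ref{lem:A}(a), Lemma \ref{lem:B} and \eqref{eq:G}, each term on the right is a bounded holomorphic function of $g$ with values in $C([-T,T],H^{s+a})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:global}]
Let $s_0=0$ in case (a), and $s_0=\frac\alpha2$ in cases (b) and (c). Then $s_0>s_*$. The conservation laws at this regularity pass to limits of smooth solutions, and they bound $\|u(t)\|_{H^{s_0}}$ by some $\rho$ for as long as $u$ exists. In (b) this uses
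\[
\|u\|_{L^4}^4\lesssim\|u\|_{L^2}^{4-2/\alpha}\|u\|_{H^{\alpha/2}}^{2/\alpha},\qquad 2/\alpha<2,
\]
and in (c) it uses that $F$ is bounded below. Hence $u$ is global in $H^{s_0}$.

Apply Theorem \ref{thm:main} at regularity $s_0$, with radius $2\rho$ and some $a>0$. Each derivative of $\Psi$ is bounded on the ball of radius $\rho$. For smooth $g$ in that ball and $n\ge1$, differentiate the identity $\Psi(g(\cdot+y))=\Psi(g)(\cdot+y)$ a total of $n$ times in $y$. By interpolation we get, uniformly for $|t|\le T$,
\[
\|\partial_x^n\Psi(g)\|_{H^{s_0+a}}\lesssim\sum_{\substack{n_1+\dots+n_j=n\\ n_i\ge1}}\ \prod_{i}\|g\|_{H^{s_0+n_i}}\lesssim\|g\|_{H^{s_0+n}}.
\]
For general $g$, apply this to $P_{\le N}g$. Since $\Psi$ is Lipschitz and $\Psi(0)=0$, we obtain
\[
\|P_N\Psi(g)\|_{H^{s_0+a}}\lesssim\|P_{>N}g\|_{H^{s_0}}+N^{-n}\|P_{\le N}g\|_{H^{s_0+n}}.
\]
Given $\beta>s_0$, take $n>\beta-s_0$, multiply by $N^{\beta-s_0}$, and apply Schur's test. The result is
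\[
\|\Psi(g)\|_{C([-T,T],H^{\beta+a})}\lesssim_{\rho,\beta}\|g\|_{H^\beta},
\]
which also holds for $\beta=s_0$.

Let $s>s_0$, $\beta=\max(s-a,s_0)$ and $\vartheta=\min(1,\frac a{s-s_0})$. The operators $S(t)$ and $\cG$ preserve Sobolev norms. By interpolation, the numbers $y_j=\|u(jT)\|_{H^s}$ therefore satisfy $y_{j+1}\le y_j+Cy_j^{1-\vartheta}$. The same bound holds at intermediate times, and backward in time. Thus $\|u(t)\|_{H^s}\lesssim\lb t\rb^{1/\vartheta}$. Global well-posedness in $H^s$ follows from this bound and Theorem \ref{thm:main}.
\end{proof}

\appendix
\section{Upper bound of the smoothing exponent}\label{app}

For positive integers $N$ and $K$, not necessarily dyadic, let
\[
\Theta_\alpha(N,K)=\Omega_4(N,-K,-K,2K+1)=\big(\omega(N+1)-\omega(N)\big)-\big(\omega(2K+1)-2\omega(K)\big).
\]
The two brackets are comparable to $N^\alpha$ and $K^{\alpha+1}$ respectively. Define
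\begin{equation}\label{eq:E}
\mathcal E=\bigcap_{j\ge1}\ \bigcup_{K\ge j,\ N\ge1}\big\{\alpha\in(1,2):|\Theta_\alpha(N,K)|<1\big\}.
\end{equation}
Each union is open. It is also dense. Indeed, let $\alpha_1<\alpha_0<\alpha_2$ and $N=\lfloor K^{1+1/\alpha_0}\rfloor$. For large $K$ we have $\Theta_{\alpha_1}<0<\Theta_{\alpha_2}$, so $\Theta_\alpha=0$ for some $\alpha\in(\alpha_1,\alpha_2)$. By Baire's theorem, $\mathcal E$ is a dense $G_\delta$ set.

Fix $m\in\R$ such that $p_j:=P^{(j)}(m)\ne0$ for $2\le j\le d$. Consider the solution of \eqref{eq:gauged} with data $m+\sum_{l=1}^nz_le^{i\xi_lx}$. For nonempty $I\subset\{1,\dots,n\}$, put $\xi_I=\sum_{l\in I}\xi_l$. The Taylor coefficient of $\prod_{l\in I}z_l$ has the form $\gamma_I(t)e^{i\xi_Ix}$. We have $\gamma_{\{l\}}=e^{-it\omega(\xi_l)}$. For $|I|\ge2$ we have $\gamma_I(0)=0$ and
\begin{equation}\label{eq:rec}
\big(\partial_t+i\omega(\xi_I)\big)\gamma_I=-i\xi_I\sum_{\pi}p_{|\pi|}\big(1-\#\{J\in\pi:\xi_J=\xi_I\}\big)\prod_{J\in\pi}\gamma_J.
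\end{equation}
Here $\pi$ runs over the partitions of $I$ into at least two blocks, and $p_j=0$ for $j>d$. Write $\gamma=\gamma_{\{1,\dots,n\}}$ and $\xi=\sum_l\xi_l$. Then for $n\ge2$,
\[
D^n\Psi(m)[e^{i\xi_1x},\dots,e^{i\xi_nx}]=\gamma(t)e^{i\xi x}.
\]

\begin{prop}\label{prop:picard}
Let $s,a\in\R$ and $0<T\le1$. Suppose that for $n=2,3,4$ and all $\xi_1,\dots,\xi_n\in\Z$,
\begin{equation}\label{eq:picard}
\lb\xi\rb^{s+a}\sup_{|t|\le T}|\gamma(t)|\lesssim\prod_{l=1}^n\lb\xi_l\rb^s.
\end{equation}
Then $a\le\alpha-1$. If $d\le3$ or $\alpha\in\mathcal E$, then also $a\le a_*$.
\end{prop}
\begin{proof}
\textbf{Two inputs.}
Take the frequencies $(N,1)$, which is essentially the example of \cite[Appendix A]{Sh}. With $\Omega=\Omega_2(N,1)\approx N^\alpha$, we get $|\gamma(t)|=|p_2|(N+1)|e^{it\Omega}-1|/\Omega$. Its supremum is comparable to $N^{1-\alpha}$ for large $N$. Hence $a\le\alpha-1$.

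\noindent\textbf{Three inputs.}
Take $(N,N,-N)$, and let $\Omega=\Omega_2(N,N)\approx N^{\alpha+1}$. Then
\[
\gamma_{\{1,3\}}=\gamma_{\{2,3\}}=0,\qquad\gamma_{\{1,2\}}=-\frac{2Np_2}{\Omega}\big(e^{-2it\omega(N)}-e^{-it\omega(2N)}\big).
\]
Inserting this in \eqref{eq:rec} gives
\[
e^{it\omega(N)}\gamma(t)=iNt\Big(p_3+\frac{2Np_2^2}{\Omega}\Big)+O(N^{-2\alpha}).
\]
For large $N$, the size of $\gamma(T)$ is therefore $TN^{1-\alpha}$ if $d=2$, and $TN$ if $d=3$. In both cases \eqref{eq:picard} gives $a\le a_*$.

\noindent\textbf{Four inputs.}
Let $d\ge4$ and $\alpha\in\mathcal E$. Take $(N,-K,-K,2K+1)$ with $|\Theta_\alpha(N,K)|<1$ and $K\to\infty$. Then $K\approx N^{\alpha/(\alpha+1)}$. We claim that
\begin{equation}\label{eq:nonres}
\Big|\omega(\xi_I)-\sum_{J\in\pi}\omega(\xi_J)\Big|\gtrsim K|\xi_I|>0
\end{equation}
for each proper subset $I$ of $\{1,2,3,4\}$ and each partition $\pi$ of $I$ into at least two blocks.

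Suppose first that $1\notin I$. For two blocks the claim follows from \eqref{eq:Omega2}. For three blocks, $\xi_I=1$ and the left-hand side is comparable to $K^{\alpha+1}$. Now suppose that $1\in I$, and let $J$ be the block containing $1$. Then $I\setminus J$ is a nonempty proper subset of $\{2,3,4\}$, so $|\xi_I-\xi_J|\approx K$. Hence $|\omega(\xi_I)-\omega(\xi_J)|\approx N^\alpha K$, while the other blocks contribute $O(K^{\alpha+1})$. This proves \eqref{eq:nonres}.

By \eqref{eq:rec}, \eqref{eq:nonres} and induction, each $\gamma_I$ with $|I|\in\{2,3\}$ is a linear combination of the functions $\exp(-it\sum_{J\in\pi}\omega(\xi_J))$, over all partitions $\pi$ of $I$, with coefficients $O(1/K)$. For the full set, the partition into singletons therefore dominates:
\[
|\gamma(T)|=(N+1)\Big|p_4\int_0^Te^{it\Theta_\alpha(N,K)}dt+O(1/K)\Big|\gtrsim TN.
\]
Now \eqref{eq:picard} gives $N^{1+a}\lesssim K^{3s}$, that is, $a\le\frac{3\alpha}{\alpha+1}s-1$.
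\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For (b), the derivatives at $m$ of a $C^4$ extension agree, on trigonometric polynomials and for small times, with those computed above. Their boundedness gives \eqref{eq:picard} with $a=0$. This contradicts Proposition \ref{prop:picard}, since $a_*<0$.

For (a), put $\bar a=\min(a_*,\alpha-1)$. The set in question is covered by the sets
\[
\mathcal K_{\rho,j}=\Big\{g:\|g\|_{H^s}\le\rho,\ \sup_{|t|\le1/j}\|\Psi(g)(t)\|_{H^{s+a}}\le j\Big\},
\]
where $\rho\ge|m|$ and $j$ are positive integers, with $j$ large in terms of $\rho$. These sets are closed, by Theorem \ref{thm:main} and Fatou's lemma. We show that they have empty interior.

Suppose that $\mathcal K_{\rho,j}$ contains a ball centered at $g_0$. For real $\varphi$ with $\|\varphi\|_{H^s}\le1$ and dyadic $N$, let
\[
f(z_1,z_2)=P_N\Psi\big(m+z_1(g_0-m)+z_2\varphi\big),\qquad|z_1|,|z_2|<2.
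\]
Let $0<a'<\bar a$. By Theorem \ref{thm:main}, there is $T\le1/j$ such that $f$ is holomorphic with values in $C([-T,T],H^s)$ and $\|f\|\lesssim N^{-a'}$. There is also $0<\delta<1$, independent of $a'$, $\varphi$ and $N$, such that $\|f\|\lesssim N^{-a}$ for real $z_1,z_2$ with $|z_1-1|\le\delta$ and $|z_2|\le\delta$.

The function $\log\|f\|$ is subharmonic in each variable, and a segment has positive harmonic measure in the disc slit along it. Apply the two-constants theorem first in $z_1$ and then in $z_2$. We find $\vartheta\in(0,1)$, depending only on $\delta$, such that
\[
\sup_{|z_2|\le1}\|f(0,z_2)\|\lesssim N^{-a''},\qquad a''=(1-\vartheta)a'+\vartheta a.
\]
Choose $a'$ so close to $\bar a$ that $a''>\bar a$. Cauchy's estimates in $z_2$ and polarization give \eqref{eq:picard} with $a''$ in place of $a$. This contradicts Proposition \ref{prop:picard}.

Finally, if $d\ge4$ and $s\ge\frac{\alpha+1}3$, then $\bar a=\alpha-1$. Only the first conclusion of Proposition \ref{prop:picard} is then needed, and it holds for every $\alpha$.
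\end{proof}

\end{document}
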